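\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\CH}[1][n]{\ensuremath{\mathbb{C}H^{#1}}}
\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\g}[1]{\ensuremath{\mathfrak{#1}}}
\newcommand{\enabla}{\ensuremath{\bar{\nabla}}}
\newcommand{\W}{\ensuremath{W^{2n-k}_{\varphi}}}
\newcommand{\II}{\ensuremath{I\!I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rigidity of ruled minimal submanifolds]
{\large Rigidity of ruled minimal submanifolds\\
in complex hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berndt and D\'{\i}az-Ramos
that the ruled minimal submanifolds $\W$ of complex hyperbolic space
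are determined by their second fundamental form. The hypothesis means
that the tangent bundle is parallel for a certain complex connection,
and the theorem follows from one formula for the curvature of this
connection. The proof also covers nonconstant K\"ahler angle.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

A submanifold of a Riemannian manifold is homogeneous if it is an
orbit of a Lie group of isometries. Besides horospheres and tubes
around totally geodesic $\CH[k]$ and $\R H^n$, the complex hyperbolic
space $\CH$ contains some less evident homogeneous hypersurfaces. The
first one was found by Lohnherr \cite{Lo98} in 1998. It is the case
$k=1$ of a family of ruled minimal submanifolds $\W$ introduced by
Berndt and Br\"uck \cite{BB01}, where $k$ is the codimension and
$\varphi$ is the K\"ahler angle of the normal spaces. Berndt and
Tamaru \cite{BT07} showed that Lohnherr's hypersurface and the
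hypersurfaces at constant distance from the $\W$ complete the list.

To recognize these hypersurfaces from local data one needs to
recognize $\W$. The tool for this is the following theorem of Berndt
and D\'{\i}az-Ramos \cite{BD09}; see \cite{DD11} for an application.
We write $J$ for the complex structure and $P\xi$ for the tangential
part of $J\xi$, where $\xi$ is a normal vector.

\begin{thm}[Rigidity of the submanifold $\W$]
Let $M\subset\CH$, $n\geq2$, be a connected submanifold of codimension
$k$ whose normal spaces have constant K\"ahler angle
$\varphi\in(0,\pi/2]$. Then a holomorphic isometry carries $M$ onto an
open part of $\W$ if and only if the maximal complex distribution of
$M$ has a unit section $Z$ for which the second fundamental form is
the trivial symmetric bilinear extension of
\[
2\II(Z,P\xi)=\sin^2(\varphi)\,\xi\qquad(\xi\in\nu M).
\]
\end{thm}

The earlier proofs known to us rebuild $M$ from totally geodesic
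subspaces and horospheres or horocycles. For $\varphi=\pi/2$ and
$n\geq3$ this was done in \cite{BD06} by integrating three
distributions, two of which are not integrable when $\varphi<\pi/2$.
The general proof in \cite{BD09} integrates the complex distribution,
follows the normal spaces along its leaves, and finds the derivative
of $B=-JZ$ from several instances of the Codazzi equation. It then
uses Jacobi fields, a system of differential equations and the Ricci
equation to produce horocycles in $M$ with a common center, and
compares the outcome with a geometric construction of $\W$.
D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and Sanmart\'{\i}n-L\'opez
\cite[Section~5]{DDS17} extended the theorem to nonconstant K\"ahler
angle as a step in their classification of isoparametric hypersurfaces
in $\CH$. Their proof needs, in addition, a reduction of codimension.

The aim of this paper is to prove the theorem without any such
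reconstruction. We observe that the condition on $\II$ says precisely
that $M$ is totally geodesic for a connection $\nabla^B$ built from
$B$. Two substitutions in the curvature tensor of $\nabla^B$ give the
derivative of $B$, and show that $\nabla^B$ is the connection which
belongs to $\W$. The theorem is then the uniqueness of a totally
geodesic submanifold with a given tangent space.

Two ingredients are not new. The connection $\nabla^B$ is a
c-projective (or holomorphically projective) change of the Levi-Civita
connection, a notion that goes back to Otsuki and Tashiro \cite{OT54}.
Formula \eqref{curvature} below is an instance of the classical rule
for the curvature under such a change (see \cite{CEMN20}); we derive
it directly. Moreover, equation \eqref{riccati} for the derivative of
$B$ is already an intermediate step in \cite{BD09}. Our contribution
is to obtain this equation from $\nabla^B$ without distinguishing
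cases, and to show that it finishes the proof.

The paper is organized as follows. Section~2 recalls the standard
formulas for $\CH$. Section~3 contains the proof of the theorem, which
uses no result of \cite{BD06,BD09,DDS17}. In Section~4 we obtain the
extension in \cite{DDS17} by the same argument.

\section{Preliminaries}

Let $\langle\cdot,\cdot\rangle$ be the metric of $\CH$, normalized to
have holomorphic sectional curvature $-1$, and let $\enabla$ be its
Levi-Civita connection. We regard the tangent spaces of $\CH$ as
complex vector spaces with $iX=JX$, and put
\[
h(X,Y)=\langle X,Y\rangle+i\langle X,JY\rangle.
\]
This Hermitian form is parallel, and complex linear in its first
argument. With the convention
$\bar R(X,Y)=[\enabla_X,\enabla_Y]-\enabla_{[X,Y]}$, the usual
expression for the curvature tensor becomes
\begin{equation}\label{ambient}
4\bar R(X,Y)V=h(V,X)Y-h(V,Y)X+\bigl(h(Y,X)-h(X,Y)\bigr)V.
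\end{equation}

The group $SU(1,n)$ acts on $\CH$ by holomorphic isometries, and is
transitive on unit tangent vectors. The factor $AN$ of an Iwasawa
decomposition acts simply transitively, so we identify $\CH$ with $AN$
and write $o$ for the identity element. The metric and $J$ are then
left-invariant; see \cite{BTV95} for this model. The Lie algebra of
$AN$ is an orthogonal sum $\R B_0+\g{g}_\alpha+\R Z_0$, where $B_0$ is
a unit vector, $Z_0=JB_0$ and $\g{g}_\alpha\cong\C^{n-1}$. For
$U,V\in\g{g}_\alpha$ the brackets are
\begin{equation}\label{bracket}
[B_0,Z_0]=Z_0,\quad 2[B_0,U]=U,\quad
[U,V]=\langle JU,V\rangle Z_0,\quad [Z_0,U]=0.
\end{equation}
For left-invariant vector fields $X=aB_0+U+xZ_0$ and $Y=bB_0+V+yZ_0$,
where $a,b,x,y\in\R$, the Koszul formula gives
\begin{equation}\label{LeviCivita}
2\enabla_XY=\bigl(\langle U,V\rangle+2xy\bigr)B_0
+\bigl(\langle JU,V\rangle-2bx\bigr)Z_0-bU-yJU-xJV.
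\end{equation}

A real subspace of a Hermitian vector space has \emph{constant
K\"ahler angle} $\varphi$ if, for each of its vectors $\xi$, the
orthogonal projection of $J\xi$ onto the subspace has length
$\cos(\varphi)\lVert\xi\rVert$.

Let $M$ be a submanifold of $\CH$. We denote by $(\cdot)^\perp$ the
projection onto the normal bundle $\nu M$, and by
$\g{C}=TM\cap J(TM)$ the maximal complex distribution. A tangent
vector lies in $\g{C}$ exactly if it is orthogonal to $J(\nu M)$.
Hence a unit section $Z$ of $\g{C}$ gives an orthogonal decomposition
\begin{equation}\label{splitting}
TM=\R Z+(\g{C}\ominus\R Z)+P(\nu M).
\end{equation}
The \emph{trivial symmetric bilinear extension} of values prescribed
on $\R Z\times P(\nu M)$ is the symmetric bilinear map which has these
values and vanishes on every other unordered pair of summands, equal
or distinct.

Finally, a real subbundle of a vector bundle with connection is
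\emph{parallel} if all covariant derivatives of its sections are again
sections of it. Such a subbundle is invariant under the curvature
operators and under parallel transport.

\section{The ruled submanifolds $\W$}

Let $\g{w}$ be an $\R$-linear subspace of $\g{g}_\alpha$. By
\eqref{bracket}, $\g{s}=\C B_0+\g{w}$ is a subalgebra, and so it
defines an integrable left-invariant distribution $\g{S}$ on $\CH$.
The leaf $W_{\g{w}}$ of $\g{S}$ through $o$ is the connected subgroup
of $AN$ with Lie algebra $\g{s}$. By definition, $\W$ is the
submanifold $W_{\g{w}}$ for which
$\g{w}^\perp=\g{g}_\alpha\ominus\g{w}$ has dimension $k\geq1$ and
constant K\"ahler angle $\varphi$. The choice of $\g{w}$ does not
matter; see Remark~\ref{choice}.

Given a vector field $B$ along a submanifold $M$, possibly $M=\CH$, we
define a connection on $T\CH|_M$ by
\begin{equation}\label{connection}
\nabla^B_XY=\enabla_XY+Q_XY,\qquad 2Q_XY=h(X,B)Y+h(Y,B)X.
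\end{equation}
Since $Q_X$ is complex linear, $\nabla^B_X$ commutes with $J$. We
first express the condition on $\II$ in terms of this connection.

\begin{proposition}\label{thParallel}
Suppose that $\nu M$ has constant K\"ahler angle
$\varphi\in(0,\pi/2]$. Let $Z$ be a unit section of $\g{C}$ and put
$B=-JZ$. Then $TM$ is $\nabla^B$-parallel if and only if $\II$ is the
trivial symmetric bilinear extension of
\begin{equation}\label{II}
2\II(Z,P\xi)=\sin^2(\varphi)\,\xi\qquad(\xi\in\nu M).
\end{equation}
\end{proposition}

\begin{proof}
We have $h(X,B)=\langle X,B\rangle+i\langle X,Z\rangle$. Taking normal
parts in \eqref{connection}, we see that $TM$ is parallel if and only
if
\[
2\II(X,Y)=-\langle X,Z\rangle(JY)^\perp-\langle Y,Z\rangle(JX)^\perp
\qquad(X,Y\in TM).
\]
As $(JX)^\perp=0$ for $X\in\g{C}$, this says, by \eqref{splitting},
that $\II$ is the trivial symmetric bilinear extension of
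\begin{equation}\label{IIgeneral}
2\II(Z,P\xi)=-(JP\xi)^\perp\qquad(\xi\in\nu M).
\end{equation}
Polarizing $\lVert P\xi\rVert^2=\sin^2(\varphi)\lVert\xi\rVert^2$ we
get $-\langle JP\xi,\eta\rangle=\langle P\xi,P\eta\rangle
=\sin^2(\varphi)\langle\xi,\eta\rangle$ for all $\eta\in\nu M$. Thus
\eqref{IIgeneral} is the same as \eqref{II}.
\end{proof}

Next we record two properties of the model.

\begin{proposition}\label{thModel}
For every $\g{w}$ the distribution $\g{S}$ is $\nabla^{B_0}$-parallel
on $\CH$. Moreover, for all $X\in T\CH$ the vector field $B=B_0$
satisfies
\begin{equation}\label{riccati}
2\enabla_XB=h(B,X)B-X.
\end{equation}
\end{proposition}

\begin{proof}
Let $X$ and $Y$ be as in \eqref{LeviCivita}. Modulo $\C B_0$ we have
\[
2\nabla^{B_0}_XY\equiv-(b+iy)U-ixV+(a+ix)V+(b+iy)U=aV.
\]
Hence $\nabla^{B_0}_XY\in\g{s}$ whenever $Y\in\g{s}$, which proves the
first assertion. For $Y=B_0$, formula \eqref{LeviCivita} reads
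$2\enabla_XB_0=-U-2xZ_0=(a-ix)B_0-X$, and this is \eqref{riccati}.
\end{proof}

The main step is to show that \eqref{riccati} is forced on $M$.

\begin{proposition}\label{thKey}
Let $M$ be a submanifold of $\CH$ none of whose tangent spaces is
complex, and let $B$ be a unit section of $\g{C}$. If $TM$ is
$\nabla^B$-parallel, then \eqref{riccati} holds for all $X\in TM$.
\end{proposition}

\begin{proof}
We have to show that
\[
EX:=2\enabla_XB+X-h(B,X)B=2\nabla^B_XB-2\langle X,B\rangle B
\]
vanishes for all $X\in TM$. Since $B$ and $JB$ are sections of the
parallel bundle $TM$, the last expression shows that $EX$ and $JEX$
are tangent to $M$. Thus $EX\in\g{C}$.

We compute the curvature $R^B$ of $\nabla^B$. Extending $B$ locally to
an open subset of $\CH$, we have
\[
R^B(X,Y)=\bar R(X,Y)+(\enabla_XQ)_Y-(\enabla_YQ)_X+[Q_X,Q_Y].
\]
With $\omega=h(\cdot,B)$, the definition of $Q$ yields
$\omega(Q_YV)=\omega(Y)\omega(V)$ and
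\begin{align*}
4(\enabla_XQ)_YV&=2h(V,\enabla_XB)Y+2h(Y,\enabla_XB)V,\\
4[Q_X,Q_Y]V&=\omega(Y)\omega(V)X-\omega(X)\omega(V)Y.
\end{align*}
As $h(V,EX)=2h(V,\enabla_XB)+h(V,X)-\omega(X)\omega(V)$, these
formulas and \eqref{ambient} add up to
\begin{equation}\label{curvature}
4R^B(X,Y)V=h(V,EX)Y-h(V,EY)X+\bigl(h(Y,EX)-h(X,EY)\bigr)V.
\end{equation}
For $X,Y,V\in T_pM$ this vector lies in $T_pM$, because $TM$ is
parallel.

Since $T_pM$ is not complex, we can choose $0\neq Y\in T_pM$
orthogonal to $\g{C}_p$. Then $JY\notin T_pM$, and $h(Y,EX)=0$ for all
$X\in T_pM$. From \eqref{curvature} we get
\[
4R^B(JEY,Y)Y=-\lVert EY\rVert^2JY,
\]
and therefore $EY=0$. For any $X\in T_pM$, formula \eqref{curvature}
now gives
\[
4R^B(X,Y)JEX=\lVert EX\rVert^2JY,
\]
and therefore $EX=0$.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{theorem}[Rigidity of the submanifold $\W$]\label{thRigidity}
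Let $M\subset\CH$, $n\geq2$, be a connected submanifold of codimension
$k$ whose normal spaces have constant K\"ahler angle
$\varphi\in(0,\pi/2]$. Then a holomorphic isometry carries $M$ onto an
open part of $\W$ if and only if $\g{C}$ has a unit section $Z$ for
which $\II$ is the trivial symmetric bilinear extension of \eqref{II}.
\end{theorem}

\begin{proof}
The tangent bundle of $\W$ is the restriction of $\g{S}$, and its
normal spaces are left translates of $\g{w}^\perp$. By Propositions
\ref{thModel} and \ref{thParallel}, its second fundamental form is as
stated, with $Z=Z_0$.

Conversely, let $Z$ be as in the statement and put $B=-JZ$. After
applying a holomorphic isometry we may assume that $o\in M$ and that
$B=B_0$ at $o$. Then $T_oM$ contains $\C B_0$, so
$T_oM=\C B_0+\g{w}=\g{s}$ for some $\g{w}\subset\g{g}_\alpha$. Since
$\g{w}^\perp=\nu_oM$, we have $W_{\g{w}}=\W$.

By Proposition~\ref{thParallel} the bundle $TM$ is
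$\nabla^B$-parallel, and no tangent space of $M$ is complex because
$\varphi>0$. Let $\gamma$ be a curve in $M$ starting at $o$. By
Propositions \ref{thKey} and \ref{thModel}, both $B$ and $B_0$ solve
the ordinary differential equation
\[
2\enabla_{\dot\gamma}V=h(V,\dot\gamma)V-\dot\gamma
\]
along $\gamma$, with the same initial value. As $M$ is connected,
$B=B_0$ on all of $M$.

Consequently $TM$ and $\g{S}|_M$ are parallel for one and the same
connection on $T\CH|_M$. They agree at $o$, and hence everywhere by
parallel transport. Thus $M$ is a connected integral manifold of
$\g{S}$ through $o$, that is, an open part of the leaf $\W$.
\end{proof}

\begin{remark}\label{choice}
For completeness we recall why $k$ and $\varphi$ determine $\W$ up to
holomorphic congruence (compare \cite{BB01}). For $\xi\in\g{w}^\perp$
let $F\xi$ be the projection of $J\xi$ onto $\g{w}^\perp$. Either
$\varphi=\pi/2$ and $F=0$, or $F/\cos(\varphi)$ is an orthogonal
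complex structure on $\g{w}^\perp$. So any two choices of
$\g{w}^\perp$ are related by a linear isometry which intertwines the
maps $F$. This isometry preserves $h$, and therefore extends to a
unitary transformation of $\g{g}_\alpha$. Together with the identity
on $\C B_0$ it preserves \eqref{bracket}. The induced automorphism of
$AN$ is a holomorphic isometry which maps the one submanifold onto the
other.
\end{remark}

\section{The ruled submanifolds $W_{\g{w}}$}

For arbitrary $\g{w}$ the submanifolds $W_{\g{w}}$ were introduced in
\cite{DD12}, where they give rise to inhomogeneous isoparametric
hypersurfaces. Their rigidity, which is due to \cite{DDS17}, follows
in the same way.

\begin{theorem}[Rigidity of the submanifold $W_{\g{w}}$]
Let $M\subset\CH$, $n\geq2$, be a connected submanifold, and suppose
that $\g{C}$ has a unit section $Z$ for which $\II$ is the trivial
symmetric bilinear extension of \eqref{IIgeneral}. Then a holomorphic
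isometry carries $M$ onto an open part of $W_{\g{w}}$ for some
$\g{w}\subset\g{g}_\alpha$.
\end{theorem}

\begin{proof}
Put $B=-JZ$. The proof of Proposition~\ref{thParallel}, up to
\eqref{IIgeneral}, shows that $TM$ is $\nabla^B$-parallel. Neither
this argument nor Proposition~\ref{thKey} needs the K\"ahler angle or
the rank of $\g{C}$ to be constant.

Let $f(p)$ be the norm of the map $X\mapsto(JX)^\perp$ on $T_pM$. If
$f$ vanishes identically, then $M$ is complex and totally geodesic,
and so it is congruent to an open part of a totally geodesic
$\CH[m]=W_{\g{w}}$ with $\g{w}$ complex. Otherwise, let $M'$ be a
connected component of the open set $\{f>0\}$. No tangent space of
$M'$ is complex, so the proof of Theorem~\ref{thRigidity} shows that
$M'$ is holomorphically congruent to an open part of some $W_{\g{w}}$.
The latter is an orbit of a group of holomorphic isometries. Hence $f$
is a positive constant on $M'$, and by continuity on its closure. It
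follows that $M'$ is closed as well as open, and so $M'=M$.
\end{proof}

\end{document}
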